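\documentclass[preprint,prl,onecolumn]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{example}{Example}
\newcommand{\ket}[1]{\left\vert #1\right\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Telling $M$ Marked Elements from $K$: the Sharp Number of Quantum Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A database of size $N$ contains either $M$ or $K=M+\Delta$ marked elements,
and one has to decide which. The number of quantum queries needed has long
been known up to a constant factor. We determine the constant when $K/M$ tends
to $1$ and $K\leq N/2$. For error probability $\eps=(1-\sin\varphi)/2$ the
optimal number of queries is $(1+o(1))\sqrt{M(N-M)}\,\sin(\varphi/\Delta)$.
This holds at every density $M/N$, and includes algorithms that never err.
Algorithms built from Grover's rotation need the angle $\varphi/\Delta$ in
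place of its sine, so they can be asymptotically optimal only when
$\Delta\rightarrow\infty$. For $K=M+1$ and zero error our algorithm is faster
than all of them by a factor of $\pi/2$. The proof treats a query as a unit
step in a Euclidean plane, in which Grover's iteration follows a circle and
the best algorithm follows a straight line.
\end{abstract}
\maketitle

Let $S$ be an unknown set of marked elements in a database $\{1,\ldots,N\}$,
and let $x\in\{0,1\}^{N}$ be its indicator. A query is the operation
$\ket{i,b}\mapsto(-1)^{bx_{i}}\ket{i,b}$, where $b$ is a control bit. Grover's
algorithm \cite{grover,bbht} finds a marked element with about
$\frac{\pi}{4}\sqrt{N/|S|}$ queries. For a single marked element Zalka
\cite{zalka} proved that even the constant $\frac{\pi}{4}$ cannot be improved.

This paper gives a result of the same precision for a decision problem. We are
promised that $|S|=M$ or $|S|=K$, where $0<M<K\leq N/2$, and we must say which.
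Dolev, Pitowsky and Tamir \cite{dpt} showed that $2\sqrt{N}/(\sqrt{K}-\sqrt{M})$
Grover iterations solve the problem with a small error, provided that $K/M$ is
close to $1$ and that $K/N$ is at most of order $(K/M-1)^{4}$. We keep their
first condition and drop the second. For every error probability, zero
included, we find the asymptotically exact number of queries used by the best
quantum algorithm. When $K-M$ is bounded this number is smaller than anything
that Grover's rotation can achieve.

The order of magnitude, $\sqrt{K(N-M)}/(K-M)$, is due to Nayak and Wu
\cite{nw}, with the upper bound coming from quantum counting \cite{bhmt}.
Aaronson and Rall \cite{ar} later showed how to count with Grover iterations
alone. Algorithms that never err were given in \cite{sure}, and by He, Sun,
Yang and Yuan \cite{hsyy}, who apply Grover's rotation to a padded database.
The bounds of \cite{hsyy} are within one query of each other for most
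\emph{fixed} values of $M/N$ and $K/N$ and large $N$; closing the gap in
general is left open there. The dependence on the error was found, up to
constant factors, by Podder, Yao and Ye \cite{pyy}, see also \cite{ll}. As far
as we know, the constant for $K/M\rightarrow1$ has not been determined before.

Several of our tools come from earlier work. The extraction of a pair of
elements, one marked and one unmarked, with one query is due to Ambainis,
Iraids and Smotrovs \cite{ais}. Deng \emph{et al.} \cite{deng} turned it into a
quantum walk on the number of extracted pairs, and used it to compute $|S|$
with bounded error in $N/2+O(N^{1/3})$ queries. The walk in Step 2 below is
essentially theirs, and our radius $r_{j}$ is their estimate of its travel
time. Our lower bound starts from the decomposition of Ambainis, \v{S}palek and
de Wolf \cite{asw}, which was applied to two arbitrary weights in \cite{ll}.
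The view of query algorithms as geodesics appears in Mochon's work
\cite{mochon}. What is new here is the sharp trade-off between moving along the
walk and gathering phase, its realization without error, and the proof that no
algorithm does better.

We begin by recalling Grover's rotation. Let $|S|=w$, and let $\ket{\alpha}$
and $\ket{\beta}$ be the uniform superpositions of the unmarked and of the
marked elements. They span \emph{Grover's plane}, which has the basis
\begin{equation}
\ket{\psi}=\cos\tfrac{\theta_{w}}{2}\ket{\alpha}+\sin\tfrac{\theta_{w}}{2}\ket{\beta},
\qquad
\ket{\psi^{\perp}}=\sin\tfrac{\theta_{w}}{2}\ket{\alpha}-\cos\tfrac{\theta_{w}}{2}\ket{\beta},
\label{basis}
\end{equation}
where $\sin^{2}\frac{\theta_{w}}{2}=w/N$, so that $\ket{\psi}$ is the uniform
superposition of the whole database. In this basis the oracle is the reflection
$Z(\theta_{w})$, where
\begin{equation}
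Z(\theta)=
\begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix},
\qquad Z(\theta)^{-1}\frac{dZ}{d\theta}=\mathrm{i}\sigma_{y}.
\label{Z}
\end{equation}
A Grover iteration is a query followed by the reflection about $\ket{\psi}$.
After $m$ iterations a measurement gives a marked element with probability
$\frac{1}{2}(1-\cos l\theta_{w})$, where $l=2m+1$.

Say that an algorithm is \emph{confined to Grover's plane} if its database
register starts in $\ket{\psi}$ and never leaves the plane, and if all its
operations other than queries have matrices independent of $S$ in the basis
(\ref{basis}). Ancillas are allowed. Plain iteration, iteration with adjusted
phases, and quantum counting are all of this kind.

Let $Q_{\eps}(M,K,N)$ be the least worst-case number of queries of an arbitrary
quantum algorithm that errs with probability at most $\eps$ on every $S$ of
size $M$ or $K$. Put
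\[
\Delta=K-M,\qquad R=\sqrt{M(N-M)},\qquad\varphi=\sin^{-1}(1-2\eps),\qquad
\gamma=\theta_{K}/\theta_{M}.
\]

\textbf{Theorem} \emph{Let $0<M<K\leq N/2$ and $0\leq\eps<\frac{1}{2}$.}

\textbf{a}. \emph{There is an absolute constant $C$ such that, whenever
$K\leq2M$,}
\begin{equation}
\left\vert Q_{\eps}(M,K,N)-R\sin\frac{\varphi}{\Delta}\right\vert
\leq C\left(\frac{\Delta}{M}\right)^{1/7}\frac{R}{\Delta}.
\label{main}
\end{equation}
\emph{In particular, for fixed $\eps$ and $K/M\rightarrow1$ we have
$Q_{\eps}=(1+o(1))R\sin(\varphi/\Delta)$, uniformly in $N$.}

\textbf{b}. \emph{An algorithm with error $\eps$ that is confined to Grover's
plane makes at least $\varphi/(\theta_{K}-\theta_{M})\geq R\varphi/\Delta$
queries. Conversely, there is an integer}
\begin{equation}
m\leq\frac{\varphi}{\theta_{K}-\theta_{M}}+\frac{\pi}{2(\theta_{K}+\theta_{M})}
\label{plain}
\end{equation}
\emph{such that $m$ Grover iterations, a measurement, and one query of the
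outcome decide the problem with error at most
$\eps+\frac{1}{2}(\gamma-1+\theta_{K})$.}

Part \textbf{a} is the main result. Part \textbf{b} is elementary and is
included for comparison; its second half is the rounding argument of
\cite{dpt} and \cite[Lemma 2]{ar}, adapted to a general $\eps$. We postpone the
proof and first describe the picture behind it.

The state $\ket{\psi^{\perp}}$ can be converted, without queries, into a
superposition of pairs with one marked and one unmarked member. Setting such a
pair aside leaves a smaller database with its own Grover plane. Repeating this
gives a ladder of planes, indexed by the number $j$ of pairs removed. The angle
of the $j$-th plane, and a length that we call its radius, are given by
\begin{equation}
\sin^{2}\frac{\theta_{j}(w)}{2}=\frac{w-j}{N-2j},\qquad
r_{j}(w)=\sqrt{(w-j)(N-w-j)}.
\label{radius}
\end{equation}
A query in this plane separates the two hypotheses by a phase of about
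$\Delta/r_{j}$. So the higher planes are more efficient, but it takes queries to
reach them. It turns out that a single query can lower the radius by $\rho$ and
at the same time gather a phase $\tau\Delta/r_{j}$, if $\rho^{2}+\tau^{2}=1$.

Now take the radius, and the gathered phase divided by $\Delta$, as polar
coordinates. Then a query is a unit step in the Euclidean plane. We start at
distance $R$ from the origin and must reach the ray at angle $\varphi/\Delta$.
Grover's iteration goes along the circle, a path of length $R\varphi/\Delta$.
The shortest path is the perpendicular to the ray, of length
$R\sin(\varphi/\Delta)$.

The following cases illustrate the theorem.

\begin{example}
For $K=M+1$ we get $Q_{\eps}=(1-2\eps+O(M^{-1/7}))\sqrt{M(N-M)}$. Thus
$(1+o(1))\sqrt{M(N-M)}$ queries give the answer with certainty as
$M\rightarrow\infty$, while an algorithm confined to Grover's plane needs
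$\pi/2$ times as many. Padding with known elements does not help such an
algorithm, since it only increases $R$. For comparison, the bound of \cite{dpt}
is $4\sqrt{(M+1)N}$, with a nonzero error, for $M$ up to about $N^{1/5}$.
\end{example}

\begin{example}
For $K=M+2$ and $K=M+3$ certainty costs asymptotically $R/\sqrt{2}$ and $R/2$
queries. In Grover's plane it costs at least $\pi R/4$ and $\pi R/6$. Tripling
the gap from $1$ to $3$ therefore only halves the work.
\end{example}

\begin{example}
Let $\Delta\rightarrow\infty$, $\Delta/M\rightarrow0$ and $M/N\rightarrow0$. Then
\[
Q_{\eps}=(1+o(1))\,\frac{\varphi}{2}\,\frac{\sqrt{N}}{\sqrt{K}-\sqrt{M}},
\]
so the constant $2$ of \cite{dpt} is replaced by the best possible one,
$\varphi/2\leq\pi/4$. For fixed $\eps>0$ part \textbf{b}, applied with a slightly
smaller error, attains this. In this range plain Grover iteration is
asymptotically optimal among all quantum algorithms.
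\end{example}

We add two remarks on the scope of the theorem. First, the condition
$K\leq N/2$ is only a convenience. By exchanging marked and unmarked elements we
may assume $M+K\leq N$. Adding $\Delta$ known elements then shows that
\[
Q_{\eps}(M-\Delta,M,N-\Delta)\leq Q_{\eps}(M,K,N)\leq Q_{\eps}(M,K,N+\Delta).
\]
For $\Delta\leq M/2$ the theorem applies to both outer terms, and $R$ changes
only by a factor $1+O(\Delta/M)$. So Eq (\ref{main}) remains valid.

Second, the result is asymptotic. If $K/M$ stays away from $1$, for instance if
$M$ is bounded, Eq (\ref{main}) does not determine the constant. We have not
optimized the exponent $1/7$, and the proof gives a large $C$. Also, we count
only queries. The new algorithm stores up to $M$ pairs of indices, so it uses
much more memory than Grover's.

\textbf{Proof of the theorem}: Step 1 collects estimates, Steps 2--6 construct
the algorithm, Steps 7--9 prove the lower bound, and Step 10 proves part
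\textbf{b}.

Put $\eta=(\Delta/M)^{1/7}$ and $\omega=\varphi/\Delta$. All implied constants are
absolute. It is known that $Q_{0}=O(\sqrt{K(N-M)}/\Delta)$ for all $M<K\leq N$
\cite{hsyy}. This gives Eq (\ref{main}) when $\eta$ is bounded below, so we may
assume that $\eta$ is smaller than a suitable absolute constant. Note that
$R/\Delta\geq M/\Delta=\eta^{-7}$.

\textbf{Step 1:} \emph{Estimates.} We use Eq (\ref{radius}) for all real
$w\in[M,K]$ and integers $0\leq j<w$, and set $\theta_{j}(w)=r_{j}(w)=0$ for
$j\geq w$. Then $0\leq\theta_{j}(w)\leq\theta_{K}\leq\pi/2$, and $r_{j}(w)$ is
nondecreasing in $w$. For $j<w$,
\begin{equation}
\sin\theta_{j}(w)=\frac{2r_{j}(w)}{N-2j},\qquad
\theta_{j}^{\prime}(w)=\frac{1}{r_{j}(w)},\qquad
|\theta_{j}^{\prime\prime}(w)|\leq\frac{1}{r_{j}(w)^{2}\sin\theta_{j}(w)}.
\label{deriv}
\end{equation}
Write $r_{j}=r_{j}(M)$ and $s_{j}=\sin\theta_{j}(M)$, so that $r_{0}=R$. Call $j$
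\emph{regular} if $r_{j}\geq\eta R/4$. For regular $j$ we have
$M-j\geq r_{j}^{2}/(N-M)\geq\Delta/(16\eta^{5})$. Also
$r_{i}-r_{i+1}=(N-2i-1)/(r_{i}+r_{i+1})$ for $i<M$. Hence, for regular $j$ and
$0\leq i-j\leq2\eta^{-3}$,
\begin{equation}
\frac{r_{i}(w)}{r_{j}},\quad\frac{\sin\theta_{i}(w)}{s_{j}},\quad
s_{j}(r_{i}-r_{i+1})\quad\text{are all equal to}\quad1+O\big(\eta^{5}(1+i-j)\big).
\label{slow}
\end{equation}
Finally, since $N-2j\leq2(N-M)=2R^{2}/M$, a regular $j$ satisfies
\begin{equation}
\frac{1}{s_{j}}\leq\frac{R^{2}}{Mr_{j}}\leq4\eta^{6}\frac{R}{\Delta}
\leq16\eta^{5}\frac{r_{j}}{\Delta}.
\label{mesh}
\end{equation}

\textbf{Step 2:} \emph{The ladder} \cite{ais,deng}. Let $P$ range over ordered
lists of $j$ disjoint pairs $(a,a^{\prime})$ of indices, $a<a^{\prime}$, and let
$\chi_{P}=\prod(x_{a^{\prime}}-x_{a})$. For $j\leq M$ let $\ket{j}$ be the
normalization of $\sum_{P}\chi_{P}\ket{P}$. We call $j$ the \emph{level}. The
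state $\ket{j}$ depends on $S$, but its level can be read from the register, and
the state of level zero is just the empty list.

For $i$ not occurring in $P$ define
\[
V_{j}\ket{P}\ket{i}=\frac{1}{\sqrt{N-2j}}\Big(\ket{P}+\sum_{a>i}\ket{P,(i,a)}
-\sum_{a<i}\ket{P,(a,i)}\Big),
\]
where $a$ runs over indices not in $P$. These vectors are orthonormal, so
$V_{j}$ is an isometry, and it does not depend on $S$. If $\chi_{P}\neq0$, then
exactly $w-j$ of the $N-2j$ indices outside $P$ are marked. Let
$\ket{\psi_{P}}$ and $\ket{\psi_{P}^{\perp}}$ be the basis (\ref{basis}) of this
smaller database. Then $V_{j}$ maps $\ket{P}\ket{\psi_{P}}$ to $\ket{P}$. It maps
$\ket{P}\ket{\psi_{P}^{\perp}}$ to a positive multiple, independent of $P$, of
$\sum_{a<a^{\prime}}(x_{a^{\prime}}-x_{a})\ket{P,(a,a^{\prime})}$. Therefore a query
conjugated by $V_{j}$ acts on $\ket{j},\ket{j+1}$ as $Z(\theta_{j}(w))$.

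Add a direction register with the states $\uparrow$, $\downarrow$ and $\circ$. By
the \emph{edge} $j$ we mean the span of $\ket{j}\ket{\uparrow}$ and
$\ket{j+1}\ket{\downarrow}$. Different edges lie in orthogonal subspaces that do
not depend on $S$. So one controlled query applies $Z(\theta_{j}(w))$ on all the
edges of any chosen set at once, and the identity elsewhere. A \emph{round}
consists of such a query, preceded and followed by unitaries on the direction
register which are controlled by the level. In the basis of levels and
directions, the matrix of a round depends on $S$ only through the angles
$\theta_{j}(w)$.

\textbf{Step 3:} \emph{Moves on one edge.} We design the rounds for $w=M$.
Between rounds the state will be $\sum_{j}\sqrt{\pi_{j}}\ket{j}\ket{\circ}$, with
known \emph{masses} $\pi_{j}$. The first unitary of a round divides the mass of
each level among its two edges and an idle part, with any phases we like. The
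second one brings the direction register of each level back to $\ket{\circ}$,
with a nonnegative amplitude.

Suppose that an edge with angle $0<\theta\leq\pi/2$ may use a mass $p$ from its
lower level and a mass $q$ from its upper level. We want to carry a net mass
$f$ upward, $0\leq f\leq p$, leaving $p^{\prime}=p-f$ and $q^{\prime}=q+f$. If the
vector placed on the edge is $\xi\in\mathbb{C}^{2}$, we call
$\langle\xi|\sigma_{y}|\xi\rangle$ the \emph{gain} of the move. We use two kinds
of moves.

(A) The move can be made, with gain zero, if
\begin{equation}
f\leq\big(\sqrt{pq^{\prime}}+\sqrt{p^{\prime}q}\big)\sin\theta.
\label{feasible}
\end{equation}
To see this assume $f>0$, and define $\vartheta<\vartheta^{\prime}$ in $[0,\pi/2]$
by $\sin^{2}\vartheta=q/(p+q)$ and $\sin^{2}\vartheta^{\prime}=q^{\prime}/(p+q)$. Then
$\sin(\vartheta^{\prime}-\vartheta)=f/(\sqrt{pq^{\prime}}+\sqrt{p^{\prime}q})$, so
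$\vartheta^{\prime}\leq\vartheta+\theta$. The matrix $Z(\theta)$ takes
$(\cos\vartheta,-\sin\vartheta)$ to $(\cos(\vartheta+\theta),\sin(\vartheta+\theta))$.
If $\vartheta+\theta\leq\pi/2$, the vector $\xi=(\sqrt{p},-\sqrt{q})$ therefore
carries at least $f$. Otherwise $\xi=\sqrt{p}\,(1,-\cot\theta)$ uses less than $q$
from above and carries all of $p$. In both cases we scale $\xi$ down until it
carries exactly $f$.

(B) Let $\mu_{0}=f+2\min(p^{\prime},q)$. If $f\leq\mu_{0}\sin\theta$, the move can be
made with gain
\[
\Gamma=\sqrt{\mu_{0}^{2}-f^{2}/\sin^{2}\theta}.
\]
Take $\Vert\xi\Vert^{2}=\mu_{0}$, with Bloch vector $(-f\cot\theta,\Gamma,f)$. This
uses the masses $(\mu_{0}+f)/2\leq p$ and $(\mu_{0}-f)/2\leq q$. The Bloch vector
is orthogonal to the axis $(\sin\theta,0,\cos\theta)$ of $Z(\theta)$, so the query
reverses it. The two masses are exchanged, and exactly $f$ is carried.

\textbf{Step 4:} \emph{Exact transport.} Put $k=\lceil\eta^{-2}\rceil$ and
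$L=\lceil\eta^{-3}\rceil$. Let $j$ be regular, let $\eta\leq\rho\leq1-\eta$, and put
\[
\tau=\sqrt{1-\rho^{2}},\qquad v=\rho s_{j},\qquad n=\lceil(L+2k)/v\rceil.
\]
We construct a \emph{block} of $n$ rounds on the edges $j,\ldots,j+L-1$. For
$w=M$ it takes $\ket{j}\ket{\circ}$ exactly to $\ket{j+L}\ket{\circ}$. All its
gains are nonnegative, and their sum $\Gamma_{\mathrm{tot}}\leq n$ satisfies
\begin{equation}
\tau\Gamma_{\mathrm{tot}}\geq n\big(\tau^{2}-O(\eta)\big).
\label{gain}
\end{equation}

Let $h(y)$ be the probability density proportional to $y^{k}(2k-y)^{k}$ on
$[0,2k]$ and zero elsewhere. Slide it along the real line at speed $v$, so that
at time $t$ it occupies $[j-2k+vt,\,j+vt]$. After $t$ rounds level $i$ is to hold
the mass lying over $[i-\frac{1}{2},i+\frac{1}{2}]$. Level $j$ also holds
everything to its left, and level $j+L$ everything to its right. Then all the
mass is at level $j$ when $t=0$, and at level $j+L$ when $t=n$.

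Consider edge $i$ in the round from $t$ to $t+1$. Let $c$ be the argument of $h$
that lies over $i+\frac{1}{2}$ at time $t+\frac{1}{2}$. We give this edge the mass
of the \emph{cell} $[c-\frac{1}{2},c+\frac{1}{2}]$, that is, we take
\[
p=\int_{c-1/2}^{c+v/2}h,\qquad q=\int_{c+v/2}^{c+1/2}h,\qquad
f=\int_{c-v/2}^{c+v/2}h.
\]
The cells do not overlap, so these masses are available, and the moves produce
the masses prescribed for time $t+1$. We must check Eq (\ref{feasible}). Since
$\rho\leq1-\eta$ and $s_{i}=s_{j}(1+O(\eta^{2}))$, it is enough to show that
\begin{equation}
f\leq v\big(1+O(\eta^{2})\big)\big(\sqrt{pq^{\prime}}+\sqrt{p^{\prime}q}\big).
\label{cell}
\end{equation}
By the symmetry of $h$ we may assume $c\leq k$.

Suppose first that $c\geq k/20000$. On the cell $(\log h)^{\prime\prime}=O(1/k)$, so
$h$ is a multiple of some exponential $e^{\kappa y}$ up to a factor
$1+O(\eta^{2})$. For the exponential itself, integration gives
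\[
\frac{f}{\sqrt{pq^{\prime}}+\sqrt{p^{\prime}q}}
=\frac{\sinh\frac{\kappa v}{2}}{\sinh\frac{\kappa(1+v)}{4}+\sinh\frac{\kappa(1-v)}{4}}
=\frac{\sinh(\kappa v/4)}{\sinh(\kappa/4)}\leq v,
\]
with the value $v$ when $\kappa=0$. This proves Eq (\ref{cell}) in this case.

Suppose next that $c<k/20000$. We show that $f^{2}\leq v^{2}pq^{\prime}$. Put
$y=c+v/2$. If $y\leq0$ then $f=0$, so let $0<a=y/k\leq10^{-4}$.

If $v\geq\frac{1}{2}$, we use $p\geq f$ and the fact that $(\log h)^{\prime}\geq6$ on
$(0,c+\frac{1}{2}]$. Shifting the interval that defines $f$ by $(1-v)/2$ gives
$q^{\prime}\geq e^{3(1-v)}f\geq f/v^{2}$, as required.

If $v<\frac{1}{2}$, we use $f\leq vh(y)$ together with
\begin{align*}
p&\geq ah(y-a)\geq a\left(1-\frac{1}{k}\right)^{k}h(y)\geq\frac{a}{4}h(y),\\
q^{\prime}&\geq\frac{1}{8}h\left(y+\frac{1}{8}\right)
\geq\frac{1}{8}\left(1+\frac{1}{8y}\right)^{k}\left(1-\frac{1}{8k}\right)^{k}h(y)
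\geq\frac{7}{64}\binom{k}{2}\frac{h(y)}{64y^{2}}\geq\frac{h(y)}{2400a^{2}}.
\end{align*}
Hence $pq^{\prime}\geq h(y)^{2}$, and Eq (\ref{cell}) holds for every cell.

It remains to estimate the gain. We use move (B) when it is available, and move
(A) otherwise. Let $\mu=p+q$ be the mass of a cell and $e_{c}=(|c-k|+1)/k$. If
$|c-k|\leq k/2$ then $(\log h)^{\prime}=O(e_{c})$ on the cell. Since
$\mu_{0}\geq\min h$ and $f\leq v\max h$ there, we get
\[
\mu_{0}^{2}-f^{2}/s_{i}^{2}\geq\mu^{2}(\tau^{2}-C_{1}e_{c})
\]
for an absolute constant $C_{1}\geq2$. Consequently the gain satisfies
$\tau\Gamma\geq\mu(\tau^{2}-C_{1}e_{c})$. This inequality is trivial when its right
side is not positive, so it holds for the other cells too. The variance of $h$
is $k^{2}/(2k+3)$, so in each round $\sum\mu e_{c}=O(k^{-1/2})=O(\eta)$. Also
$\sum\mu=1$ whenever $2k\leq v(t+\frac{1}{2})\leq L$, which is true for all but a
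fraction $O(k/L)=O(\eta)$ of the rounds. This proves Eq (\ref{gain}).

\textbf{Step 5:} \emph{The phase of a block.} Let $U(w)$ be the matrix of the
block, which makes sense for all real $w\in[M,K]$. Let $z(w)$ be its entry from
$\ket{j}\ket{\circ}$ to $\ket{j+L}\ket{\circ}$. Then $z(M)=1$, and $z^{\prime}(M)$ is
the expectation of $U(M)^{-1}U^{\prime}(M)$ in the initial state. By Eqs (\ref{Z})
and (\ref{deriv}), a move with gain $\Gamma$ on edge $i$ contributes
$\mathrm{i}\Gamma/r_{i}$ to it.

Differentiating the product of the $n$ rounds twice, and using Eqs
(\ref{deriv}) and (\ref{slow}) with $n\geq1/s_{j}$, we get
$|z^{\prime\prime}(w)|=O(n^{2}/r_{j}^{2})$. Since $n=O(\eta^{-4}/s_{j})$, Eq
(\ref{mesh}) gives $n\Delta/r_{j}=O(\eta)$. Taylor's formula now yields
\[
z(K)=1+\frac{\Delta}{r_{j}}\big(\mathrm{i}\Gamma_{\mathrm{tot}}+O(\eta n)\big).
\]
The matrices $Z(\theta)$ are real. So if we replace the unitaries on the
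direction register by their complex conjugates, we get a \emph{conjugate block}
with the entry $\overline{z(w)}$. Passing to it if necessary, we may assume that
the \emph{phase} $\phi=\arg z(K)$ is nonnegative. With Eqs (\ref{slow}) and
(\ref{gain}) we conclude that
\begin{equation}
r_{j}-r_{j+L}=n\rho\big(1+O(\eta)\big),\qquad
\tau\frac{r_{j}\phi}{\Delta}\geq n\big(\tau^{2}-O(\eta)\big),
\label{block}
\end{equation}
and that $0\leq\phi=O(\eta)$ and $n=O(\eta R/\Delta)$.

\textbf{Step 6:} \emph{The algorithm.} Put
\[
r_{\ast}=R\max(\cos\omega,\eta),\qquad b(r)=\min(1,r_{\ast}/r),\qquad
a(r)=\sqrt{1-b(r)^{2}}.
\]
Starting from level zero, we run blocks one after another. In the block that
starts at level $j$ we take $\rho$ to be the point of $[\eta,1-\eta]$ nearest to
$a(r_{j})$. We stop as soon as the sum $\Phi$ of the phases reaches $\varphi$. This
schedule depends only on $M$, $K$, $N$ and $\eps$.

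All the blocks start at regular levels. Indeed, if $r_{\ast}/2\leq r_{j}\leq
r_{\ast}$ then $\rho=\eta$, and Eq (\ref{block}) gives
$\phi\geq(r_{j}-r_{j+L})/(4\eta r_{\ast})$. A block changes the radius only by a
factor $1+O(\eta^{2})$. So crossing this range of radii would gather a phase of at
least $1/(16\eta)>\varphi$, and no block starts below $r_{\ast}/2\geq\eta R/2$.

Next we count the queries. Equation (\ref{block}) implies
\[
a(r_{j})(r_{j}-r_{j+L})\geq n\big(a(r_{j})^{2}-O(\eta)\big),\qquad
\frac{r_{\ast}\phi}{\Delta}\geq n\big(b(r_{j})^{2}-O(\eta)\big).
\]
For the second inequality note that if $\rho\geq a(r_{j})$, then
$r_{\ast}\geq b(r_{j})r_{j}\geq\tau r_{j}$ and $\tau^{2}=b(r_{j})^{2}-O(\eta)$. If
$\rho<a(r_{j})$, then $b(r_{j})^{2}\leq2\eta$ and there is nothing to prove. Add the
two inequalities and sum over the blocks. The terms with $a(r_{j})$ form a
Riemann sum, of mesh $O(\eta R/\Delta)$, for a monotone function with values in
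$[0,1]$. Also $\Phi\leq\varphi+O(\eta)$. So the total number $T$ of queries satisfies
\begin{align*}
\big(1-O(\eta)\big)T&\leq r_{\ast}\omega+\int_{r_{\ast}}^{R}a(r)\,dr+O(\eta R/\Delta)\\
&=r_{\ast}\omega+\sqrt{R^{2}-r_{\ast}^{2}}-r_{\ast}\cos^{-1}\frac{r_{\ast}}{R}
+O(\eta R/\Delta).
\end{align*}
If $\cos\omega\geq\eta$ the right side is $R\sin\omega+O(\eta R/\Delta)$. If
$\cos\omega<\eta$ then $\Delta=1$ and $\sin\omega\geq1-\eta^{2}$, and the same is true.
Hence $T\leq R\sin\omega+O(\eta R/\Delta)$.

Finally we turn the phase into an answer. Let $\Phi^{\prime}$ be $\Phi$ minus twice
the phase of the last block. A control register with four states chooses which
blocks are replaced by their conjugates: none, all, only the last, or all but
the last. Prepare it in a superposition with the probabilities
$\frac{1-\nu}{2},\frac{1-\nu}{2},\frac{\nu}{2},\frac{\nu}{2}$. The four versions differ
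only in the unitaries on the direction register, so together they still use $T$
queries. After each block, measure whether the level is the scheduled one and
the direction is $\circ$. If not, answer $K$.

When $|S|=M$ every test is passed and the control register is unchanged, so this
answer is never wrong. When $|S|=K$ and every test is passed, the four amplitudes
are multiplied by $e^{\pm\mathrm{i}\Phi}$ and $e^{\pm\mathrm{i}\Phi^{\prime}}$, apart from a
common factor. We are left with one of two known pure states of the control
register, whose inner product is $(1-\nu)\cos\Phi+\nu\cos\Phi^{\prime}$.

If $\Phi\leq\pi/2$ take $\nu=0$. Otherwise $\cos\Phi<0<\cos\Phi^{\prime}$, and we choose
$\nu$ to make the inner product zero. In both cases it lies in $[0,\cos\varphi]$.
Helstrom's measurement \cite{helstrom} then errs on each state with probability
at most $(1-\sin\varphi)/2=\eps$. This proves the upper bound in Eq (\ref{main}).

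\textbf{Step 7:} \emph{Every algorithm moves on a ladder.} Take any algorithm
with $T$ queries and error $\eps$, written as unitaries alternating with queries
and followed by one projective measurement. We must show that
$T\geq R\sin\omega-O(\eta R/\Delta)$. This is clear if $T>2R/\Delta$. It is also clear
if $T>(1-\eta)R$, since $\omega\leq\pi/4$ unless $\Delta=1$. Adding $O(\eta R/\Delta)$
idle queries if necessary, we may therefore assume
\begin{equation}
\eta^{-6}\leq\eta R/\Delta\leq T\leq\min\{2R/\Delta,\,(1-\eta)R\}.
\label{range}
\end{equation}

Hold $x$ in an extra register of $N$ qubits, prepared in the uniform
superposition of the strings of weight $w\in\{M,K\}$. Decompose this register by
total spin, $(\mathbb{C}^{2})^{\otimes N}=\bigoplus_{j}\mathcal{V}_{j}\otimes
\mathcal{H}_{j}$, where $\mathcal{V}_{j}$ has spin $N/2-j$ and $\mathcal{H}_{j}$ is the
multiplicity space. We again call $j$ the level. In a vector of weight $w$ only
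the levels $j\leq w$ occur, and the factor in $\mathcal{V}_{j}$ is the standard
basis vector with $J_{z}=N/2-w$. Drop this factor. The joint state after $t$
queries becomes a unit vector $A_{t}(w)$ in
$\mathcal{H}=\bigoplus_{j}\mathcal{H}_{j}\otimes\mathcal{W}$, where $\mathcal{W}$ is the
space of the algorithm.

The initial vector $A_{0}$ has level zero and is the same for both weights. The
unitaries and the measurement of the algorithm act on $\mathcal{W}$ alone, so
they preserve levels and do not depend on $w$. The probabilities of the answer
$K$ in the two final states differ by at least $\sin\varphi$. Hence
\begin{equation}
\cos^{-1}|\langle A_{T}(M)|A_{T}(K)\rangle|\geq\varphi.
\label{angle}
\end{equation}

To describe a query of the index $i$, decompose the other $N-1$ qubits into
irreducible representations. One of spin $(N-1)/2-j>0$, coupled to qubit $i$,
gives a copy of $\mathcal{V}_{j}$ and a copy of $\mathcal{V}_{j+1}$. By the
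Clebsch--Gordan formula for adding a spin $\frac{1}{2}$, their vectors of weight
$w$ have the form (\ref{basis}) with the angle $\theta_{j}(w)$. Here $\ket{\alpha}$
and $\ket{\beta}$ stand for the product vectors with $x_{i}=0$ and $x_{i}=1$
(compare \cite{asw,ll}).

Thus $\mathcal{H}$ splits, independently of $w$, into orthogonal lines and planes.
Each line lies in one level, and the query is the identity on it. Each plane,
which we call an edge $j$, is spanned by a vector of level $j$ and a vector of
level $j+1$, and the query acts on it as $Z(\theta_{j}(w))$. Our convention
$\theta_{j}(w)=0$ for $j\geq w$ agrees with this on all vectors that occur.

\textbf{Step 8:} \emph{A bound on the radial speed.} Put
$\hat{r}_{j}=\max(r_{j},\eta R/2)$ and $d_{j}=\hat{r}_{j}-\hat{r}_{j+1}$. Then $d_{j}=0$
unless $j$ is regular. So by Eqs (\ref{slow}), (\ref{mesh}) and (\ref{range}), for
all $j$ and all $w\in[M,K]$,
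\begin{equation}
d_{j}\sin\theta_{j}(w)\leq1+O(\eta^{5}),\qquad d_{j}=O(\eta^{5}T),\qquad
d_{j}=O(\eta^{5}\hat{r}_{j}).
\label{dj}
\end{equation}
Let $\lambda=1/(\eta^{2}T)$, and let the operator $E$ multiply level $j$ by
$e^{\lambda(R-\hat{r}_{j})}$. On an edge $j$ the matrix $EZ(\theta)E^{-1}$ has
determinant $-1$ and squared Frobenius norm $2+4\sin^{2}\theta\sinh^{2}\lambda d_{j}$.
Its singular values thus have product $1$ and difference
$2\sin\theta\sinh\lambda d_{j}$, and its norm is at most
$\exp(\sin\theta\sinh\lambda d_{j})$. Since $\lambda d_{j}=O(\eta^{3})$, this is at most
$\exp(\lambda(1+O(\eta^{5})))$. It follows that $\Vert EA_{t}(K)\Vert\leq2e^{\lambda t}$
for $t\leq T$.

Call an edge $j$ \emph{remote} at the $t$-th query if $r_{j}<R-t-\eta T/2$. By Eq
(\ref{range}) this threshold is at least $\eta R/2$. Therefore the component of
$A_{t-1}(K)$ on the remote edges has norm at most $2e^{-1/(2\eta)}$.

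For real $w\in[M,K]$ let $O_{t}(w)$ act as $Z(\theta_{j}(M))$ on the remote edges, as
$Z(\theta_{j}(w))$ on the other edges, and as the identity on the lines. Let
$U_{t}(w)$ be the product of the first $t$ steps of the algorithm with these
operators in place of the queries. Then $U_{T}(M)A_{0}=A_{T}(M)$. Changing the
queries one at a time, as in \cite{bbbv}, and using
$T\theta_{K}=O(M/\Delta)=O(\eta^{-7})$, we also get
\begin{equation}
\Vert U_{T}(K)A_{0}-A_{T}(K)\Vert\leq2T\theta_{K}e^{-1/(2\eta)}\leq\eta.
\label{hybrid}
\end{equation}

\textbf{Step 9:} \emph{A bound on the phase.} By Eqs (\ref{Z}) and (\ref{deriv}),
\begin{equation}
U_{T}^{\dagger}\,\frac{dU_{T}}{dw}
=\mathrm{i}\sum_{t=1}^{T}U_{t-1}^{\dagger}Y_{t}U_{t-1},
\label{generator}
\end{equation}
where $Y_{t}=\sigma_{y}/r_{j}(w)$ on each edge $j$ that is not remote, and $Y_{t}=0$
elsewhere. We bound this sum by a potential. In the Euclidean picture, the
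largest angle that $T-t$ steps can cover from radius $r$ is
$\sin^{-1}((T-t)/r)$. The potential is a truncated form of this function.

Put $u_{1}=T/(R-\eta T/2)$ and $u_{2}=(1+\eta/4)u_{1}$. By Eq (\ref{range}),
$u_{2}\leq1-\eta/4$. Let $\zeta(u)$ equal $1$ on $[0,u_{1}]$ and decrease linearly to
$0$ at $u_{2}$. Put $F(u)=\zeta(u)/\sqrt{1-u^{2}}$ for $u\leq u_{2}$, and $F(u)=0$
beyond. Then $F=O(\eta^{-1/2})$, and $F$ has Lipschitz constant
$O(\eta^{-3/2}/u_{1})$. Define
\[
g(t,r)=\int_{0}^{(T-t)/r}F(u)\,du+\frac{\eta(T-t)}{R},
\]
and let the operator $g_{t}$ multiply level $j$ by $g(t,\hat{r}_{j})$. We claim that
for both signs and all $w\in[M,K]$
\begin{equation}
\pm Y_{t}\leq g_{t-1}-O_{t}g_{t}O_{t}.
\label{HJ}
\end{equation}

On the lines this only says that $g$ decreases with $t$. Fix an edge $j$, let
$\theta$ be its angle in $O_{t}$, and put $u=(T-t)/\hat{r}_{j}$. Let $(t^{\prime},r)$ range
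over the rectangle $[t-1,t]\times[\hat{r}_{j+1},\hat{r}_{j}]$. By Eq (\ref{range}),
$1/r\leq2/(\eta R)\leq2\eta^{5}u_{1}$. With Eq (\ref{dj}) this shows that
$(T-t^{\prime})/r$ lies between $u$ and $u+O(\eta^{5}(u+u_{1}))$. If $u\geq u_{2}$ then $F$
vanishes on this range, and otherwise it varies by $O(\eta^{7/2})$. In either
case, throughout the rectangle,
\[
-\frac{\partial g}{\partial t}=\frac{F(u)}{\hat{r}_{j}}+\frac{\eta}{R}
+O\Big(\frac{\eta^{2}}{R}\Big),\qquad
\Big\vert\frac{\partial g}{\partial r}\Big\vert=\frac{uF(u)}{\hat{r}_{j}}
+O\Big(\frac{\eta^{2}}{R}\Big).
\]
Let $D$ be the absolute difference of the values of $g_{t}$ at the two ends of the
edge. Using Eq (\ref{dj}) again, we have on this edge
\begin{equation}
g_{t-1}-g_{t}\geq\frac{F(u)}{\hat{r}_{j}}+\frac{\eta}{2R},\qquad
D\sin\theta\leq\frac{uF(u)}{\hat{r}_{j}}+\frac{\eta}{2R}.
\label{local}
\end{equation}

The matrix $g_{t}-Z(\theta)g_{t}Z(\theta)$ is a real combination of $\sigma_{x}$ and
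$\sigma_{z}$, of norm $D\sin\theta$. On a remote edge Eq (\ref{HJ}) now follows from
Eq (\ref{local}), because $uF(u)\leq F(u)$. On any other edge $\hat{r}_{j}=r_{j}$ and
$u\leq(T-t)/(R-\eta T/2-t)\leq u_{1}$, so that $u^{2}F(u)^{2}+1=F(u)^{2}$. Since
$\sigma_{y}$ anticommutes with $\sigma_{x}$ and $\sigma_{z}$, and $r_{j}(w)\geq r_{j}$,
\[
\Vert g_{t}-Z(\theta)g_{t}Z(\theta)\mp Y_{t}\Vert
=\sqrt{D^{2}\sin^{2}\theta+r_{j}(w)^{-2}}\leq\frac{F(u)}{r_{j}}+\frac{\eta}{2R}.
\]
Together with Eq (\ref{local}) this proves Eq (\ref{HJ}).

Conjugate Eq (\ref{HJ}) by $U_{t-1}$ and sum over $t$. The unitaries of the
algorithm commute with every $g_{t}$, and $g_{T}=0$, so the right side telescopes
to $g_{0}$. By Eq (\ref{generator}),
\[
\Vert dU_{T}/dw\Vert\leq\Vert g_{0}\Vert\leq\sin^{-1}u_{2}+\eta T/R.
\]
The path $U_{T}(w)A_{0}$, $M\leq w\leq K$, lies on the unit sphere, and its length is
at most $\Delta$ times this bound. From Eqs (\ref{range}), (\ref{angle}) and
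(\ref{hybrid}) we obtain $\omega\leq\sin^{-1}u_{2}+O(\eta/\Delta)$. Therefore
\[
\sin\omega\leq u_{2}+O(\eta/\Delta)=T/R+O(\eta/\Delta),
\]
which completes the proof of part \textbf{a}.

\textbf{Step 10:} \emph{Grover's plane.} Put $\delta=\theta_{K}-\theta_{M}$ and
$\bar{\theta}=(\theta_{K}+\theta_{M})/2$. By Eq (\ref{deriv}), $\delta\leq\Delta/R$. In the
basis (\ref{basis}), the final state of a confined algorithm with $T$ queries is
a function of the angle alone, and its derivative has norm at most $T$. As in Eq
(\ref{angle}) we get $T\delta\geq\varphi$.

For the converse choose $l_{0}>0$ within $\pi/(2\bar{\theta})$ of $2\varphi/\delta$, such
that $l_{0}\bar{\theta}$ is an odd multiple of $\pi/2$. Let $l=2m+1$ be a positive odd
integer nearest to $l_{0}$. Then $m\leq l_{0}/2$, which gives Eq (\ref{plain}). The
angles $l\theta_{K}$ and $l\theta_{M}$ differ from $l_{0}\bar{\theta}+\varphi$ and
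$l_{0}\bar{\theta}-\varphi$ by at most
$\pi\delta/(4\bar{\theta})+\theta_{K}\leq\gamma-1+\theta_{K}$. At the latter two angles the
function $\frac{1}{2}(1-\cos y)$ takes the values $\eps$ and $1-\eps$, in a known
order. Its Lipschitz constant is $\frac{1}{2}$, and the bound on the error
follows. $\blacksquare$

It is worth noting why the small divisors discussed in \cite{dpt} play no part
in \textbf{a}. Plain iteration has to bring two angles close to prescribed
values at the same moment. Here every round is tuned to the hypothesis $|S|=M$,
so the rotation common to both hypotheses is undone at once and only their
difference accumulates. The same tuning is what makes zero error possible,
because any departure from the planned state proves that $|S|=K$.

\textbf{Conclusion} When $K/M\rightarrow1$, deciding between $M$ and $K=M+\Delta$
marked elements with error $(1-\sin\varphi)/2$ takes
$(1+o(1))\sqrt{M(N-M)}\sin(\varphi/\Delta)$ quantum queries, and no fewer. For a
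bounded gap the optimum requires leaving Grover's plane. It is reached by
removing pairs of elements and gathering phase with the same queries. For a
growing gap in a sparse database, plain Grover iteration is optimal at any fixed
positive error. Our argument leaves open the size of the second-order term, and
the constant when $K/M$ stays away from $1$.

\end{document}
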